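# Hilbert–Kunz multiplicity one implies regularity: a proof by counting relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Watanabe–Yoshida theorem that an unmixed local ring of Hilbert–Kunz multiplicity one is regular. The main step is a rank count on the relations among the generators of a Frobenius pushforward. The proof uses no multiplicity theory, no closure operations and no earlier theorem about Frobenius, not even Kunz's.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a Noetherian local ring of dimension $d$ and prime characteristic $p$. The letter $q$ denotes a power of $p$, and $\lambda$ denotes length. For an ideal $I$, we write $I^{[q]}$ for the ideal generated by the $q$-th powers of its elements. Put
$$\mu_q=\lambda(R/\mathfrak m^{[q]}),\qquad e_{HK}(I)=\lim_{q\to\infty}\frac{\lambda(R/I^{[q]})}{q^d},\qquad e_{HK}(R)=e_{HK}(\mathfrak m),$$
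where $I$ is $\mathfrak m$-primary. These limits exist by Monsky [Mo], although we will not need that result. The ring $R$ is *unmixed* if $\dim \widehat R/Q=d$ for every associated prime $Q$ of its completion $\widehat R$.

**Theorem** (Watanabe–Yoshida [WY, Theorem 1.5]). *If $R$ is unmixed and $e_{HK}(R)=1$, then $R$ is regular.*

### Previous proofs

The original proof first shows that $R$ is Cohen–Macaulay, using tight closure and standard systems of parameters. I know of three later proofs.

* **Huneke and Yao** [HY] reduce to a complete domain by the associativity formula for $e_{HK}$. They then construct an ideal $I\subseteq\mathfrak m^{[p]}$ with $e_{HK}(I)\ge\lambda(R/I)$. This uses openness of the regular locus, Chevalley's lemma for symbolic powers, the associativity formula for Hilbert–Samuel multiplicity, and flatness of Frobenius on regular rings. A filtration inequality then carries the estimate from $I$ to $\mathfrak m^{[p]}$.

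* **Polstra and Smirnov** [PS, §3] treat $F$-finite rings. They quote a theorem of Aberbach and Enescu to see that $R$ is strongly $F$-regular, and then use positivity of the $F$-signature.

* **Ma, Quy and Smirnov** [MQS, Theorem 7] follow the outline of [HY], but extend the residue field and take $I$ integrally closed. They use the cofinality of the ideals $\overline{\mathfrak m^n}$ with the powers of $\mathfrak m$, Watanabe's theorem on chains of integrally closed ideals, and a determinantal argument from [CDHZ].

All three finish by quoting Kunz's theorem [Ku]: $R$ is regular if $\mu_p=p^d$, or equivalently if Frobenius is flat.

### What is new

The new ingredient is the following inequality, together with its proof by linear algebra.

**Proposition.** *Let $R$ be unmixed and let $I$ be an $\mathfrak m$-primary ideal. There is a positive integer $r$ such that, for every $q$,*
$$0\ \le\ \mu_q\,\lambda(R/I)-\lambda(R/I^{[q]})\ \le\ r\,(\mu_q-q^d).\tag{1}$$

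Take $I=\mathfrak m^{[p]}$, divide by $q^d$, and let $q\to\infty$. If $e_{HK}(R)=1$, the result is $0\le\mu_p-p^d\le0$. So if Kunz's theorem is granted, as it is in the earlier proofs, Section 2 is the whole proof.

Because (1) holds for every $I$, no special ideal has to be constructed and no filtration inequality is needed. There is also no reduction to a domain. Section 3 replaces Kunz's theorem by a short induction, so that we cite only the following textbook facts.

* **(A) Cohen's structure theorem** [BH, Theorem A.22]. A complete Noetherian local ring of dimension $d$ containing a field is module-finite over a power series subring $k[[x_1,\dots,x_d]]$, where $k$ maps isomorphically onto the residue field.
* **(B)** For a field extension $k\subseteq k'$, the ring $k'[[x_1,\dots,x_d]]$ is flat over $k[[x_1,\dots,x_d]]$ [Ma, Theorem 23.1].
* **(C) The Artin–Rees lemma** [Ma, Theorem 8.5]. If $N\subseteq F$ are finite modules over a Noetherian ring and $\mathfrak a$ is an ideal, there is an integer $c$ with $N\cap\mathfrak a^tF\subseteq\mathfrak a^{t-c}N$ for all $t\ge c$.

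## 2. Proof of the Proposition

**Step 1: standard reductions.** Completion changes none of the numbers in (1), so assume that $R$ is complete. By (A), $R$ is finite over a subring $A=k[[x_1,\dots,x_d]]$ with $k\cong R/\mathfrak m$. For each associated prime $Q$ of $R$ we have $\dim A/(Q\cap A)=\dim R/Q=d$, so $Q\cap A=0$. Thus $R$ is a torsion-free $A$-module, and clearing denominators gives an $A$-linear embedding
$$R\subseteq F,\qquad F\text{ a finite free $A$-module}.$$
This is our only use of unmixedness.

We may also assume that $k$ is perfect. To see this, tensor $A\subseteq R\subseteq F$ over $A$ with $\bar k[[x_1,\dots,x_d]]$. By (B), the inclusions are preserved. The new ring $R'$ is local of dimension $d$, is flat over $R$, and has $R'/\mathfrak mR'=\bar k$. Hence $\lambda(R'/JR')=\lambda(R/J)$ for every $\mathfrak m$-primary $J$, and again the numbers in (1) do not change.

**Step 2: shrink $A$.** By (C), there is a $t\ge1$ with $R\cap(x_1,\dots,x_d)^tF\subseteq I$. Let $B=k[[x_1^t,\dots,x_d^t]]$, with maximal ideal $\mathfrak n$. Then $F$ is a finite free $B$-module, and
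$$R\cap\mathfrak nF\subseteq I.\tag{2}$$
Put $r=\operatorname{rank}_BR$. This number does not depend on $q$.

**Step 3: count relations.** Let $M$ be $R$ with the $R$-module structure $a\cdot u=a^qu$. Since $k$ is perfect, we have two facts.

* $B$ is free of rank $q^d$ over its subring of $q$-th powers. So $M$ is a finite $B$-module of rank $rq^d$.
* $\lambda(M/JM)=\lambda(R/J^{[q]})$ for every $\mathfrak m$-primary ideal $J$.

By Nakayama's lemma, $M$ is generated over $R$ by $\mu=\mu_q$ elements. Choose an exact sequence
$$0\to K\to R^{\mu}\to M\to0.$$
Then $\operatorname{rank}_BK=r(\mu-q^d)$. The image of $K$ in $(R/I)^\mu$ is the kernel of the surjection $(R/I)^\mu\to M/IM$. Its dimension over $k$ is therefore
$$s=\mu\,\lambda(R/I)-\lambda(R/I^{[q]}).$$
In particular $s\ge0$, and it remains to show that $s\le\operatorname{rank}_BK$.

Choose $v_1,\dots,v_s\in K$ whose images in $(R/I)^\mu$ are linearly independent over $k$. By (2), their images in $F^\mu/\mathfrak nF^\mu$ are also linearly independent over $k$. So their coordinate matrix in a $B$-basis of $F^\mu$ has an $s\times s$ minor that is nonzero modulo $\mathfrak n$, and hence nonzero. Thus $v_1,\dots,v_s$ are linearly independent over $B$, and $s\le\operatorname{rank}_BK$. ∎

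## 3. Proof of the Theorem

Suppose that $R$ is unmixed and $\mu_q/q^d\to1$. Dividing (1) by $q^d$ gives
$$\lim_{q\to\infty}\frac{\lambda(R/I^{[q]})}{q^d}=\lambda(R/I)$$
for every $\mathfrak m$-primary ideal $I$. Applying this to $I^{[p]}$ and then to $I$, we obtain
$$\lambda(R/I^{[p]})=\lim_{q\to\infty}\frac{\lambda(R/I^{[pq]})}{q^d}=p^d\,\lambda(R/I).$$
In particular $\lambda(R/\mathfrak m^{[p]})=p^d$, and the lemma below applies with $c=p^d$. It shows that $R$ has embedding dimension $d$. That is, $R$ is regular. ∎

**Lemma.** *Let $(R,\mathfrak m)$ be any Noetherian local ring of characteristic $p$ and embedding dimension $n$, and put $c=\lambda(R/\mathfrak m^{[p]})$. Suppose that $\lambda(R/I^{[p]})\ge c\,\lambda(R/I)$ for every $\mathfrak m$-primary ideal $I$. Then $c=p^n$.*

*Proof.* We use induction on $n$. If $n=0$, then $R$ is a field and $c=1$.

For $n>0$, write $\mathfrak m=J+(x)$ with $J$ generated by $n-1$ elements. The ring $S=R/(x)$ has embedding dimension $n-1$. So it suffices to show that $S$ satisfies the hypothesis of the lemma with constant $c/p$.

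For an ideal $\mathfrak a$ such that $\mathfrak a+(x)$ is $\mathfrak m$-primary, put
$$a_i=\lambda\left(\frac{\mathfrak a+(x^i)}{\mathfrak a+(x^{i+1})}\right).$$
Multiplication by $x$ maps each of these quotients onto the next, so $a_0\ge a_1\ge a_2\ge\cdots$.

First take $\mathfrak a=J^{[p]}$. The definition of $c$, and the hypothesis for the ideal $J+(x^2)$ of colength two, give
$$a_0+\dots+a_{p-1}=c,\qquad a_0+\dots+a_{2p-1}\ge2c.$$
Since $a_{p+i}\le a_i$ for all $i$, this forces $a_p=a_0$, and hence $a_0=a_1=\dots=a_p$. Therefore
$$\lambda(S/\mathfrak m^{[p]}S)=a_0=c/p.$$

Next take $\mathfrak a=I^{[p]}$, where $I$ is any $\mathfrak m$-primary ideal containing $x$. Then $x^p\in\mathfrak a$, so
$$\lambda(S/I^{[p]}S)=a_0\ \ge\ \frac{a_0+\dots+a_{p-1}}{p}=\frac{\lambda(R/I^{[p]})}{p}\ \ge\ \frac cp\,\lambda(S/IS).$$
Thus $S$ satisfies the hypothesis, and $c/p=p^{n-1}$ by induction. ∎

## 4. Remarks

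**Origins of the ideas.** Aiming for $\mu_p=p^d$ through the identity $e_{HK}(\mathfrak m^{[p]})=p^de_{HK}(R)$ is the strategy of [WY] and [HY]. The Lemma is a numerical version of Kunz's argument in [Ku], which rests on Lech's independent elements [Le].

Comparing the number of generators of $M$ with its rank is the standard proof that $\mu_q\ge q^d$; see [Hu, Theorem 2.1]. Lengths are also compared with the rank of $M$ in [CDHZ, Proposition 2.1] and [MQS, Corollary 5]. Those are sharp bounds, and they are proved for integrally closed ideals.

The simplification here comes from estimating the relation module $K$ instead of $M$. When $e_{HK}(R)=1$, the rank of $K$ is $o(q^d)$. A bound with an arbitrary constant $r$ therefore suffices, and the Artin–Rees lemma supplies one for every ideal.

**Unmixedness is needed in (1).** Let $R=k[[x,y]]/(xy,y^2)$ and $I=\mathfrak m^2$. For $q>1$ we have $\mu_q=q+1$, $\lambda(R/I)=3$ and $\lambda(R/I^{[q]})=2q+1$. The middle term of (1) is $q+2$, while $\mu_q-q^d=1$. This ring has $e_{HK}(R)=1$ and is not regular.
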